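\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bGamma}{\boldsymbol{\Gamma}}
\newcommand{\pto}{\overset{p}{\rightarrow}}
\newcommand{\dto}{\overset{d}{\longrightarrow}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assump}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{\Large\bf A Short Proof For The QANOVA Permutation Test}
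\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hypotheses about quantiles in factorial designs can be tested by permuting a Wald-type statistic. The justification is a theorem of Ditzhaus, Fried and Pauly: the permutation distribution has a chi-square limit, whether or not the null hypothesis holds. We give a short proof. The permutation is generated by the ranks of auxiliary uniform variables. Each permuted quantile then equals, to first order, a term common to all groups plus an average that does not involve the data. The contrast removes the first term, and the ordinary central limit theorem handles the second. The proof covers the kernel, bootstrap and interval-based covariance estimators and needs no convergence rate for the sample fractions. We also determine exactly for which hypothesis matrices the conclusion is true.
\end{abstract}

\section{Introduction}

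Medians and interquartile ranges are natural effect measures when data are skewed or heavy-tailed. Permutation tests for comparing them are exact if all groups have the same distribution, but may miss their level, even asymptotically, if only the parameters agree \citep{romano1990}. Studentization is the standard remedy \citep{neuhaus1993,janssen1997,chung2013,pauly2015}. On this basis \citet{dfp}, henceforth DFP, built the QANOVA tests for linear hypotheses about several quantiles in general factorial designs. Their main result, Theorem~3, gives the chi-square limit of the permuted Wald-type statistic. All our references to DFP are to the arXiv preprint.

We know of two routes to results of this kind. DFP prove a conditional functional limit theorem for the $k$-sample permutation empirical process, using the combinatorial central limit theorem of \citet{hoeffding1951}. They then establish uniform Hadamard differentiability of the quantile map, verify its hypotheses through a lemma of \citet{bahadur1966} and an almost sure construction of the empirical process, and apply a uniform functional delta method. The other route is due to \citet{chung2013}, see also \citet{chung2016} and \citet{bertanha2021}. It studies the statistic under two independent permutations and transfers the result from i.i.d.\ mixture data to the actual data, by a coupling and by a contiguity argument for multinomial and hypergeometric laws. It applies to many estimators, but takes their asymptotic linearity and the consistency of the variance estimators as inputs. For quantiles, these are theorems in their own right.

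The {\it aims} of this paper are to give a proof that
\begin{itemize}
\item[(i)] uses no limit theorem for permutation statistics or for processes, no functional differentiability and no contiguity,
\item[(ii)] treats all three covariance estimators of DFP without quoting any result on sample quantiles or on these estimators,
\item[(iii)] dispenses with the rate condition on the sample fractions, and
\item[(iv)] covers every hypothesis matrix for which the conclusion is true.
\end{itemize}
Item (iv) involves a correction. When several quantiles are considered at once, the wording of DFP admits some matrices for which their theorem fails. None of their examples is affected.

Our starting point is that a permuted order statistic has the same pooled rank as the corresponding order statistic of an auxiliary uniform sample. This gives two exact equations between empirical distribution functions of {\it independent} variables. We linearize them by Chebyshev's inequality and solve them. Beyond elementary probability, we use only the i.i.d.\ central limit theorem and the Dvoretzky--Kiefer--Wolfowitz inequality.

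The individual devices are classical. Generating a permutation by uniform ranks, in order to reach independent summands, goes back to \citet{hajek1961}. Composing group-wise and pooled empirical functions is the approach of \citet{pyke1968} to rank statistics. The linearization is the argument of \citet{ghosh1971} for the Bahadur representation. The kernel step follows \citet{nadaraya1965}, as it does in DFP, and the truncation in the bootstrap step follows \citet{ghosh1984} and \citet{babu1986}. For a scalar parameter in two samples, \citet{bertanha2021} already work without a rate condition. Our contribution is the combination that leads to the expansion in Lemma~\ref{lem:expansion}, and the deduction of the whole theorem from it.

Section~\ref{sec:setup} describes the model and Section~\ref{sec:est} the covariance estimators. The results are stated in Section~\ref{sec:perm} and discussed in Section~\ref{sec:dis}. The appendix contains the proofs.

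\section{The set-up}\label{sec:setup}

The data $\bX$ consist of independent variables
\[
X_{ij}\sim F_i\qquad(i=1,\ldots,k;\ j=1,\ldots,n_i),
\]
where each $F_i$ has a Lebesgue density $f_i$. Limits are taken as $n=\sum_i n_i\to\infty$, with
\begin{equation}\label{eq:kappa}
n_i/n\to\kappa_i>0 .
\end{equation}
Let $\widehat F_i$ be the empirical distribution function of group $i$, let $X^{(i)}_{1:n_i}\le\ldots\le X^{(i)}_{n_i:n_i}$ be its order statistics, and put $\widehat F=\sum_i(n_i/n)\widehat F_i$. For fixed levels $0<p_1<\ldots<p_m<1$, the quantiles $q_{ir}=F_i^{-1}(p_r)$ are estimated by $\widehat q_{ir}=X^{(i)}_{\lceil n_ip_r\rceil:n_i}$. Vectors in $\R^{km}$ are ordered group by group, as in $\bq=(q_{11},\ldots,q_{1m},q_{21},\ldots,q_{km})'$.

The null hypothesis is $\mathcal H_0:\bH\bq=\zero$ for a matrix $\bH\ne\zero$ with $km$ columns. Equivalently, $\bT\bq=\zero$, where $\bT$ is the orthogonal projection onto the row space of $\bH$. We write $d=\operatorname{rank}(\bT)$. The Wald-type statistic is
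\[
S_n(\bT)=n(\bT\widehat\bq)'(\bT\widehat\bSigma\bT')^+\bT\widehat\bq,
\qquad \widehat\bSigma=\bigoplus_{i=1}^k\widehat\bSigma^{(i)},
\]
where $^+$ is the Moore--Penrose inverse and the $m\times m$ blocks $\widehat\bSigma^{(i)}$ are defined in Section~\ref{sec:est}.

\subsection{Examples of hypotheses}

We call $\bT$ a {\it between-group contrast} if
\begin{equation}\label{eq:contrast}
\bT(\one_k\otimes\bI_m)=\zero ,
\end{equation}
that is, if it annihilates every vector whose $k$ blocks coincide. This holds for $\bH=\bH_0\otimes\mathbf C$ whenever $\bH_0\one_k=\zero$, with an arbitrary matrix $\mathbf C$ having $m$ columns. It also holds for several such matrices stacked on each other. Thus \eqref{eq:contrast} covers group, main and interaction effects in medians, in interquartile ranges, and in any collection of linear combinations of quantiles. For $m=1$ it is the usual contrast condition $\bH\one_{km}=\zero$. We return to the case $m\ge2$ in Section~\ref{sec:other}.

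\section{Covariance estimators}\label{sec:est}

All three estimators of DFP have the form
\begin{equation}\label{eq:Sigmahat}
\widehat\bSigma^{(i)}_{ab}=\frac n{n_i}\,(p_a\wedge p_b-p_ap_b)\,\widehat s_{ia}\widehat s_{ib}\qquad(a,b=1,\ldots,m),
\end{equation}
where $\widehat s_{ir}$ estimates $1/f_i(q_{ir})$ from group $i$. We abbreviate $v_r=\sqrt{p_r(1-p_r)}$.

\subsection{Kernel estimator}

For a probability density $K_i$ and bandwidths $h_{ni}>0$, put
\[
\widehat s_{ir}=\frac1{\widehat f_i(\widehat q_{ir})},\qquad
\widehat f_i(x)=\frac1{n_ih_{ni}}\sum_{j=1}^{n_i}K_i\Bigl(\frac{x-X_{ij}}{h_{ni}}\Bigr).
\]
Any convention may be used if the denominator vanishes.

\begin{assump}\label{ass:kernel}
Each $K_i$ has bounded variation, $h_{ni}\to0$ and $nh_{ni}^2\to\infty$.
\end{assump}

\subsection{Bootstrap estimator}

Let $\widehat q_{ir}^{\,*}$ be the sample $p_r$-quantile of $n_i$ draws with replacement from group $i$. The estimator of \citet{efron1979} corresponds to
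\[
\widehat s_{ir}=v_r^{-1}\Bigl[E\bigl(n_i(\widehat q_{ir}^{\,*}-\widehat q_{ir})^2\mid\bX\bigr)\Bigr]^{1/2}.
\]
It requires some control of the tails, see Remark~\ref{rem:tail}.

\begin{assump}\label{ass:boot}
$E\log(1+|X_{i1}|)<\infty$ for all $i$.
\end{assump}

\subsection{Interval-based estimator}

Fix $\beta\in(0,1)$ and let $z_{\beta/2}$ be the upper $\beta/2$-point of $N(0,1)$. Put
\[
l_{ir}=1\vee\lfloor n_ip_r-z_{\beta/2}v_r\sqrt{n_i}\rfloor,\qquad
u_{ir}=n_i\wedge\lfloor n_ip_r+z_{\beta/2}v_r\sqrt{n_i}\rfloor .
\]
The estimator of \citet{mckean1984}, as modified by \citet{price2001}, corresponds to
\[
\widehat s_{ir}=\frac{\sqrt{n_i}\,\bigl(X^{(i)}_{u_{ir}:n_i}-X^{(i)}_{l_{ir}:n_i}\bigr)}{v_r\bigl(2z_{\beta_n/2}+2n_i^{-1/2}\bigr)} .
\]
Here $\beta_n$ is either $\beta$ or the probability that a binomial variable with parameters $n_i$ and $p_r$ falls outside $(l_{ir},u_{ir})$. In both cases $\beta_n$ is deterministic and tends to $\beta$.

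\section{Permutation test}\label{sec:perm}

Let $\bX^\pi=(X_{ij}^\pi)$ be a uniformly random rearrangement of the $n$ observations. A superscript $\pi$ marks a statistic computed from $\bX^\pi$. The regularity condition concerns only the mixture $F=\sum_i\kappa_iF_i$.

\begin{assump}\label{ass:pooled}
$F$ has a density $f$ that is continuous and positive at each $q_r=F^{-1}(p_r)$. If the kernel estimator is used, $f$ is bounded and Assumption~\ref{ass:kernel} holds. If the bootstrap estimator is used, Assumption~\ref{ass:boot} holds.
\end{assump}

Let $\Psi_d$ be the distribution function of $\chi^2_d$.

\begin{theorem}\label{theo:main}
Suppose that \eqref{eq:kappa} and Assumption~\ref{ass:pooled} hold and that $\bT$ is a between-group contrast. Then, for each of the three covariance estimators and for any value of $\bT\bq$,
\begin{equation}\label{eq:main}
\sup_{x\in\R}\bigl|P\bigl(S_n^\pi(\bT)\le x\mid\bX\bigr)-\Psi_d(x)\bigr|\pto0 .
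\end{equation}
\end{theorem}

Assumption~\ref{ass:pooled} follows from Assumptions~2--4 of DFP. They take $f$ to be uniformly continuous, and a uniformly continuous density is bounded. Their summability condition on $\exp(-\gamma nh_{ni}^2)$ forces $nh_{ni}^2\to\infty$. Their bootstrap condition, $E|X_{i1}|^\delta<\infty$ for some $\delta>0$, implies Assumption~\ref{ass:boot}. Their further condition $n_i/n-\kappa_i=O(n^{-1/2})$ is not needed.

The permutation test at level $\alpha\in(0,1)$ rejects if $S_n(\bT)$ exceeds the $(1-\alpha)$-quantile of the conditional distribution of $S_n^\pi(\bT)$ given $\bX$. The lemmas behind Theorem~\ref{theo:main} also describe the unpermuted statistic, so we recover the validity of this test.

\begin{corollary}\label{cor:test}
In the situation of Theorem~\ref{theo:main}, let Assumption~\ref{ass:pooled} also hold with each $F_i$ in place of $F$. Then the rejection probability tends to $\alpha$ if $\bT\bq=\zero$, and to $1$ otherwise.
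\end{corollary}

\subsection{Other hypothesis matrices}\label{sec:other}

DFP require only $\bH\one_{km}=\zero$. Their proof, however, uses \eqref{eq:contrast} at the point where the covariances between permuted groups are discarded. For $m\ge2$ the difference matters. Take $k=m=2$, $(p_1,p_2)=(1/4,3/4)$ and $\bH=(0,1,-1,0)$. The hypothesis $q_{12}=q_{21}$ is true for $F_1=N(0,1)$ and $F_2=N(2z_{1/4},1)$. Yet Lemmas~\ref{lem:expansion} and~\ref{lem:scale} below give $\bH\widehat\bq^\pi\pto q_2-q_1>0$ and $S_n^\pi(\bT)\pto\infty$. In fact, Theorem~\ref{theo:main} omits no matrix for which its conclusion is true.

\begin{theorem}\label{theo:converse}
Under \eqref{eq:kappa} and Assumption~\ref{ass:pooled}, and for each of the three estimators, \eqref{eq:main} implies \eqref{eq:contrast}.
\end{theorem}

\section{Discussion}\label{sec:dis}

The proof is short because, to first order, the data enter the permuted quantiles only through a shift common to all groups. A between-group contrast cancels this shift exactly, so its size is irrelevant. This is why no rate is needed in \eqref{eq:kappa}. What remains is independent of the data, so no conditional limit theory is needed either.

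The same feature limits the method. It relies on the order of the real line and does not replace the general theory of \citet{chung2013} for other estimators or for multivariate observations. We have also kept the $F_i$ fixed and do not treat the local alternatives in Theorem~4 of DFP.

\appendix

\section{Proofs}

We write $\|\cdot\|$ for the supremum norm. The symbols $o_P$, $O_P$ and $\pto$ refer to the joint law of all variables involved. Ties have probability zero and are ignored. We use the following inequality \citep{dkw1956,massart1990}: the empirical distribution function $\widehat\Phi$ of $N$ i.i.d.\ variables with distribution function $\Phi$ satisfies
\begin{equation}\label{eq:dkw}
P\bigl(\sqrt N\,\|\widehat\Phi-\Phi\|>t\bigr)\le2e^{-2t^2}\qquad(t>0).
\end{equation}
The values of the constants play no role.

\subsection{Proof of Theorem \ref{theo:main}}

Let $\bU=(U_{ij})$ be $n$ independent uniform variables on $(0,1)$, indexed like $\bX$ and independent of it. Let $G$ be their distribution function, and let $\widehat G_i$ and $\widehat G$ be their group-wise and pooled empirical distribution functions. We realize the permutation as follows:
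\begin{center}
\it $X_{ij}^\pi$ is the observation whose rank in $\bX$ equals the rank of $U_{ij}$ in $\bU$.
\end{center}
Given $\bX$, this is a uniformly random rearrangement. Let $Y_{i1}<\ldots<Y_{in_i}$ be the order statistics of the $i$-th permuted group. Put $\bar F_n=E\widehat F=\sum_i(n_i/n)F_i$ and
\[
\xi_{nr}=\bar F_n^{-1}(p_r),\qquad
C_{nr}=\xi_{nr}+\frac{\widehat G(p_r)-\widehat F(\xi_{nr})}{f(q_r)} .
\]
Note that $C_{nr}$ does not depend on the group.

\begin{lemma}\label{lem:expansion}
Let $J=J_n\in\{1,\ldots,n_i\}$ be a possibly random index with $J/n_i=p_r+O_P(n^{-1/2})$. Then $Y_{iJ}\pto q_r$ and
\[
Y_{iJ}=C_{nr}+\frac{J/n_i-\widehat G_i(p_r)}{f(q_r)}+o_P(n^{-1/2}).
\]
\end{lemma}

\begin{lemma}\label{lem:scale}
For each of the three estimators, $\widehat s_{ir}^{\,\pi}\pto1/f(q_r)$ for all $i$ and $r$.
\end{lemma}

We first deduce the theorem. With $J=\lceil n_ip_r\rceil$ and $\mathbf C_n=(C_{n1},\ldots,C_{nm})'$, Lemma~\ref{lem:expansion} reads
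\begin{equation}\label{eq:vector}
\sqrt n\,\widehat\bq^\pi=\sqrt n\,(\one_k\otimes\bI_m)\mathbf C_n+\bW_n+o_P(1),
\qquad W_{n,ir}=\frac{\sqrt n\,\bigl(p_r-\widehat G_i(p_r)\bigr)}{f(q_r)} .
\end{equation}
The central limit theorem, applied in each group, gives $\bW_n\dto N(\zero,\bSigma)$ with
\[
\bSigma=\bigoplus_{i=1}^k\kappa_i^{-1}\bGamma,\qquad
\bGamma_{ab}=\frac{p_a\wedge p_b-p_ap_b}{f(q_a)f(q_b)} .
\]
These matrices are positive definite, because no nontrivial linear combination of the indicators $1\{U_{11}\le p_r\}$ is almost surely constant. By \eqref{eq:Sigmahat} and Lemma~\ref{lem:scale}, $\widehat\bSigma^\pi\pto\bSigma$.

Write $\bT=\bL'\bL$, where $\bL$ has $d$ orthonormal rows. For positive definite $\mathbf A$ we have $(\bT\mathbf A\bT')^+=\bL'(\bL\mathbf A\bL')^{-1}\bL$. Hence, with probability tending to one,
\begin{equation}\label{eq:SL}
S_n^\pi(\bT)=n(\bL\widehat\bq^\pi)'(\bL\widehat\bSigma^\pi\bL')^{-1}\bL\widehat\bq^\pi .
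\end{equation}
By \eqref{eq:contrast}, the matrix $\bL=\bL\bT$ annihilates the first term on the right of \eqref{eq:vector}. Therefore
\[
S_n^\pi(\bT)=S_n^0+o_P(1),\qquad\text{where}\quad
S_n^0=(\bL\bW_n)'(\bL\bSigma\bL')^{-1}\bL\bW_n\dto\chi^2_d .
\]
Now $S_n^0$ is a function of $\bU$ and thus independent of $\bX$. So, for every $\delta>0$, the supremum in \eqref{eq:main} is at most
\[
P\bigl(|S_n^\pi(\bT)-S_n^0|>\delta\mid\bX\bigr)
+\sup_x\bigl|P(S_n^0\le x)-\Psi_d(x)\bigr|
+\sup_x\bigl(\Psi_d(x+\delta)-\Psi_d(x)\bigr).
\]
The expectation of the first term tends to $0$. Since $\Psi_d$ is a continuous distribution function, the second term tends to $0$ and the third is arbitrarily small for small $\delta$. This proves \eqref{eq:main}.\qed

\subsubsection{Proof of Lemma \ref{lem:expansion}}

We use the following form of the argument of \citet{ghosh1971}.

\begin{lemma}\label{lem:linear}
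Let $\widehat\Phi_n$ be the empirical distribution function of $N_n$ independent variables, not necessarily identically distributed, where $\liminf N_n/n>0$. For real numbers $x_n$, put
\[
D_n(t)=\sqrt n\,\bigl(\widehat\Phi_n(x_n+t/\sqrt n)-\widehat\Phi_n(x_n)\bigr),
\]
and suppose that $ED_n(t)\to at$ for some $a\ge0$ and all $t\in\R$. Then any random variables $V_n=x_n+O_P(n^{-1/2})$ satisfy
\[
\widehat\Phi_n(V_n)=\widehat\Phi_n(x_n)+a(V_n-x_n)+o_P(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
Up to the sign of $t$, $D_n(t)$ is $\sqrt n/N_n$ times a sum of independent indicators. Hence $\operatorname{Var}D_n(t)\le(\sqrt n/N_n)|ED_n(t)|\to0$, and $D_n(t)\pto at$. Since $D_n$ is nondecreasing, for all $M,l\in\N$,
\[
\sup_{|t|\le M}|D_n(t)-at|\le\max_{\nu\in\mathbb Z,\,|\nu|\le Ml}|D_n(\nu/l)-a\nu/l|+a/l .
\]
So the left side is $o_P(1)$ for every $M$, and we may insert $t=\sqrt n(V_n-x_n)=O_P(1)$.
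\end{proof}

Fix $i$ and $r$, and abbreviate $p=p_r$, $q=q_r$, $\xi_n=\xi_{nr}$ and $Y_j=Y_{ij}$.

\medskip
\noindent{\it Step 1: The mixture.} Let $\varepsilon_n=\max_l|n_l/(n\kappa_l)-1|\to0$. Since $f=\sum_l\kappa_lf_l$ almost everywhere, $\bar F_n$ has a density $\bar f_n$ such that, everywhere,
\begin{equation}\label{eq:density}
|\bar f_n-f|\le\varepsilon_nf .
\end{equation}
In particular $|F(\xi_n)-p|=|F(\xi_n)-\bar F_n(\xi_n)|\le\varepsilon_n$. As $F$ increases strictly near $q$, it follows that $\xi_n\to q$. Thus, for large $n$, we have $\bar f_n\ge f(q)/2$ on an interval of fixed length centered at $\xi_n$. By monotonicity there is a constant $c>0$ such that, for large $n$,
\begin{equation}\label{eq:growth}
c\min(|x-\xi_n|,1)\le|\bar F_n(x)-p|\qquad(x\in\R).
\end{equation}

\noindent{\it Step 2: A crude bound.} Put $\Delta_n=\max_l\|\widehat F_l-F_l\|+2\max_l\|\widehat G_l-G\|$. By \eqref{eq:dkw}, the fourth moments of $\sqrt n\,\Delta_n$ are bounded. For any $x$, choose $u$ with $\widehat G(u)=\widehat F(x)$. By construction, $X_{ij}^\pi\le x$ if and only if $U_{ij}\le u$, so that
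\[
\widehat F_i^\pi(x)-\bar F_n(x)=\bigl(\widehat G_i(u)-\widehat G(u)\bigr)+\bigl(\widehat F(x)-\bar F_n(x)\bigr).
\]
Consequently,
\begin{equation}\label{eq:sup}
\|\widehat F_i^\pi-\bar F_n\|\le\Delta_n .
\end{equation}
Since $\widehat F_i^\pi(Y_j)=j/n_i$, we obtain from \eqref{eq:growth} that, for large $n$,
\begin{equation}\label{eq:crude}
c\min(|Y_j-\xi_n|,1)\le|j/n_i-p|+\Delta_n\qquad(j=1,\ldots,n_i).
\end{equation}

\noindent{\it Step 3: Two equations.} Let $V$ be the $J$-th smallest of $U_{i1},\ldots,U_{in_i}$. By construction, $Y_J$ and $V$ have the same pooled rank. Hence
\[
\widehat F(Y_J)=\widehat G(V)\qquad\text{and}\qquad J/n_i=\widehat G_i(V).
\]
By \eqref{eq:crude}, $Y_J=\xi_n+O_P(n^{-1/2})$, and in particular $Y_J\pto q$. Also $|V-p|\le|J/n_i-p|+\Delta_n=O_P(n^{-1/2})$. Lemma~\ref{lem:linear} applies to $\widehat G$ and $\widehat G_i$ at $p$ with $a=1$. By \eqref{eq:density} and the continuity of $f$ at $q$, it applies to $\widehat F$ at $\xi_n$ with $a=f(q)$. The two equations become
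\begin{align*}
\widehat F(\xi_n)+f(q)(Y_J-\xi_n)&=\widehat G(p)+(V-p)+o_P(n^{-1/2}),\\
J/n_i&=\widehat G_i(p)+(V-p)+o_P(n^{-1/2}).
\end{align*}
Subtracting them eliminates $V$ and gives the expansion.\qed

\subsubsection{Proof of Lemma \ref{lem:scale}}

We keep the notation of the preceding proof.

\medskip
\noindent{\it Interval-based estimator.} Apply Lemma~\ref{lem:expansion} to $u_{ir}$ and to $l_{ir}$, and subtract:
\[
\sqrt{n_i}\,(Y_{u_{ir}}-Y_{l_{ir}})=\frac{u_{ir}-l_{ir}}{\sqrt{n_i}\,f(q)}+o_P(1)\pto\frac{2z_{\beta/2}v_r}{f(q)} .
\]
The denominator of $\widehat s_{ir}^{\,\pi}$ tends to $2z_{\beta/2}v_r$, and the claim follows.

\medskip
\noindent{\it Kernel estimator.} For distribution functions $\Phi_1,\Phi_2$ and a function $g$ of finite total variation $\mathrm{TV}(g)$,
\[
\Bigl|\int g\,\mathrm d\Phi_1-\int g\,\mathrm d\Phi_2\Bigr|\le\mathrm{TV}(g)\,\|\Phi_1-\Phi_2\| .
\]
For monotone $g$, this follows by comparing the masses of the half-lines $\{g>s\}$ and integrating over $s$. The Jordan decomposition gives the general case. Take $h=h_{ni}$ and $g(y)=h^{-1}K_i((x-y)/h)$, and put $\phi(x,h)=\int K_i(w)f(x-hw)\,\mathrm dw$. Then \eqref{eq:sup} and \eqref{eq:density} yield
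\[
\sup_x|\widehat f_i^{\,\pi}(x)-\phi(x,h)|\le\mathrm{TV}(K_i)\,\Delta_n/h+\varepsilon_n\|f\|\pto0 .
\]
By dominated convergence, $\phi$ is continuous at $(q,0)$, where it equals $f(q)$. Since $\widehat q_{ir}^{\,\pi}\pto q$ and $h\to0$, we get $\widehat f_i^{\,\pi}(\widehat q_{ir}^{\,\pi})\pto f(q)$.

\medskip
\noindent{\it Bootstrap estimator.} Take independent uniform variables $U_1^*,\ldots,U_{n_i}^*$, independent of $(\bX,\bU)$, with empirical distribution function $\widehat G^*$. The variables $Y_{\lceil n_iU_l^*\rceil}$ form a bootstrap sample from the permuted group. Let $j_0=\lceil n_ip\rceil$, let $V^*$ be the $j_0$-th smallest of the $U_l^*$, and put $J=\lceil n_iV^*\rceil$. Then
\[
(v_r\widehat s_{ir}^{\,\pi})^2=E(Z_n^2\mid\bX,\bU),\qquad Z_n=\sqrt{n_i}\,(Y_J-Y_{j_0}).
\]
Since $\widehat G^*(V^*)=j_0/n_i$, each of $V^*$, $J/n_i$ and $j_0/n_i$ lies within $\Delta_n^*=\|\widehat G^*-G\|+2/n_i$ of $p$. By \eqref{eq:dkw}, the fourth moments of $\sqrt n\,\Delta_n^*$ are bounded. Lemma~\ref{lem:linear} for $\widehat G^*$ gives $V^*-p=p-\widehat G^*(p)+o_P(n^{-1/2})$. As $(J-j_0)/n_i=V^*-p+O(1/n)$, Lemma~\ref{lem:expansion} shows that
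\[
Z_n=\zeta_n+o_P(1),\qquad\text{where}\quad
\zeta_n=\frac{\sqrt{n_i}\,(p-\widehat G^*(p))}{f(q)},\qquad E\zeta_n^2=\frac{v_r^2}{f(q)^2}.
\]

It remains to pass to second moments. The event $A_n=\{\Delta_n\le c/3,\ \Delta_n^*\le c/3\}$ has probability tending to one, and on it \eqref{eq:crude} gives $|Z_n|\le2\sqrt n(\Delta_n+\Delta_n^*)/c$. Also $|\zeta_n|\le\sqrt n\,\Delta_n^*/f(q)$. Thus $Z_n^21_{A_n}-\zeta_n^2$ is bounded in $L^2$. It tends to $0$ in probability, and therefore in $L^1$. Since $\zeta_n$ is independent of $(\bX,\bU)$, we conclude that
\[
E(Z_n^21_{A_n}\mid\bX,\bU)\pto v_r^2/f(q)^2 .
\]
For the complement, let $M_n$ be the largest absolute value among the observations. By \eqref{eq:dkw}, there is a $\gamma>0$ with $P(\Delta_n^*>c/3)\le e^{-3\gamma n}$ for large $n$. On the event $\{\Delta_n\le c/3,\ M_n\le e^{\gamma n}\}$ we then have
\[
E(Z_n^21_{A_n^c}\mid\bX,\bU)\le4nM_n^2\,P(\Delta_n^*>c/3)\le4ne^{-\gamma n}\to0 .
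\]
This event has probability tending to one, because Assumption~\ref{ass:boot} gives
\[
P(M_n>e^{\gamma n})\le\sum_{l=1}^kn\,P\bigl(\log(1+|X_{l1}|)>\gamma n\bigr)\to0 .
\]
This completes the proof of Lemma~\ref{lem:scale}, and with it that of Theorem~\ref{theo:main}.\qed

\begin{remark}\label{rem:tail}
The bootstrap case fails without a tail condition. Let $k=2$, $m=1$ and $\bH=(1,-1)$. Let $F_1=F_2$ have a positive, uniformly continuous density, with $1-F_1(x)=1/\log\log x$ for large $x$. With probability tending to one, the largest observation exceeds $\exp(e^{\sqrt n})$. In the permuted group that contains it, the bootstrap quantile equals this observation with probability at least $n^{-n}$. Hence $\widehat s_{11}^{\,\pi}+\widehat s_{21}^{\,\pi}\pto\infty$. But \eqref{eq:vector} uses no tail condition and gives $\sqrt n\,\bH\widehat\bq^\pi=O_P(1)$. So $S_n^\pi(\bT)\pto0$.
\end{remark}

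\subsection{Proof of Corollary \ref{cor:test}}

Apply Lemmas~\ref{lem:expansion} and~\ref{lem:scale} to group $i$ alone, that is, with $k=1$. Permuting then changes no order statistic, and the terms in $\widehat G$ and $\widehat G_i$ cancel. We obtain
\[
\widehat q_{ir}=q_{ir}+\frac{p_r-\widehat F_i(q_{ir})}{f_i(q_{ir})}+o_P(n^{-1/2}),\qquad\widehat s_{ir}\pto\frac1{f_i(q_{ir})} .
\]
So $\sqrt n(\widehat\bq-\bq)$ is asymptotically centered normal, with a positive definite covariance matrix that $\widehat\bSigma$ estimates consistently. By the unpermuted version of \eqref{eq:SL}, $S_n(\bT)\dto\chi^2_d$ if $\bT\bq=\zero$, and $S_n(\bT)\pto\infty$ otherwise. In both cases, Theorem~\ref{theo:main} shows that the critical value tends to $\Psi_d^{-1}(1-\alpha)$ in probability.\qed

\subsection{Proof of Theorem \ref{theo:converse}}

Equations \eqref{eq:vector} and \eqref{eq:SL} and the convergence $\widehat\bSigma^\pi\pto\bSigma$ did not use \eqref{eq:contrast}. Sorting the terms of \eqref{eq:vector} into functions of $\bX$ and of $\bU$ gives
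\[
\sqrt n\,\widehat\bq^\pi=\mathbf a_n(\bX)+\widetilde\bW_n+\mathbf R_n,\qquad
\widetilde W_{n,ir}=W_{n,ir}-\sum_{l=1}^k\frac{n_l}nW_{n,lr},\qquad\mathbf R_n\pto\zero .
\]
The vector $\widetilde\bW_n$ depends only on $\bU$. It is asymptotically centered normal with covariance blocks $(\kappa_i^{-1}1\{i=l\}-1)\bGamma$. With $\mathbf B=(\bL\bSigma\bL')^{-1/2}\bL$ and $\mathbf E=\mathbf B(\one_k\otimes\bI_m)$, it follows that
\[
\mathbf B\widetilde\bW_n\dto\mathbf N\sim N(\zero,\ \bI_d-\mathbf E\bGamma\mathbf E').
\]

Suppose that \eqref{eq:main} holds and \eqref{eq:contrast} fails. Then $\mathbf E\ne\zero$. So the eigenvalues $\lambda_1,\ldots,\lambda_d$ of the covariance matrix of $\mathbf N$ lie in $[0,1]$ and are not all equal to $1$. Both the supremum in \eqref{eq:main} and
\[
E\bigl(1\wedge(|\mathbf R_n|+|\widehat\bSigma^\pi-\bSigma|)\mid\bX\bigr),
\]
with $|\cdot|$ the Euclidean norm, tend to $0$ in probability. We can therefore choose deterministic data sets $\mathbf x_n$ along which both tend to $0$. Fix $\bX=\mathbf x_n$, so that only $\bU$ is random.

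If $\mathbf B\mathbf a_n(\mathbf x_n)$ were unbounded, \eqref{eq:SL} would give $S_n^\pi(\bT)\pto\infty$ along a subsequence, contrary to its $\chi^2_d$ limit. Hence a subsequence of $\mathbf B\mathbf a_n(\mathbf x_n)$ converges to some $\mathbf b$, and \eqref{eq:SL} shows that $|\mathbf b+\mathbf N|^2\sim\chi^2_d$. Let $b_\nu$ be the coordinates of $\mathbf b$ in an orthonormal eigenbasis of the covariance matrix of $\mathbf N$. Equating moment generating functions gives
\[
\prod_{\nu=1}^d(1-2\lambda_\nu t)^{-1/2}\exp\Bigl(\frac{tb_\nu^2}{1-2\lambda_\nu t}\Bigr)=(1-2t)^{-d/2}\qquad(0\le t<1/2).
\]
Let $t\uparrow1/2$. If $b_\nu\ne0$ for some $\nu$ with $\lambda_\nu=1$, the left side grows faster than any power of $(1-2t)^{-1}$. Otherwise it is $O((1-2t)^{-(d-1)/2})$. Either case is a contradiction.\qed

\end{document}
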